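\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathcal J}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Full-dimensional Anderson localized states]{Full-dimensional Anderson localized states for the quasi-periodic nonlinear wave equation on $\mathbb Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that exponentially localized solutions of the linear quasi-periodic wave equation on $\Z^d$ in which \emph{every} eigenmode is excited persist under a weak power nonlinearity, for most masses and most amplitudes. They fill invariant tori of full dimension. The hopping stays fixed as the nonlinearity tends to zero, and for $d=1$ it may take any value in the localization regime of the almost Mathieu operator. In the same range we construct states with finitely many frequencies, under a twist condition. Both results also hold for the Anderson model.

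\medskip
\textbf{MSC[2020]:} 37K55, 37K60, 82B44

\textbf{Key words:} Anderson localization, nonlinear wave equation, almost-periodic solutions, full-dimensional KAM tori
\end{abstract}

\maketitle

\section{Introduction and Main Result}

This paper concerns the lattice wave equation
\begin{equation}\label{NLW}
u_{tt}+(H+m)u+\delta u^{p+1}=0,\qquad H=\varepsilon\Delta+\cos(n\cdot\alpha+\theta)\delta_{n,n'},
\end{equation}
on $\Z^d$. Here $\Delta$ is the nearest neighbor adjacency operator, $m\in[2,3]$, $p\in2\N$ and $\delta>0$. We write $|n|$ for the supremum norm, $\T=\R/2\pi\Z$, and $\|x\|_\T={\rm dist}(x,2\pi\Z)$. We assume that for some $c_\alpha,\tau>0$,
\begin{equation}\label{DC}
\|n\cdot\alpha\|_\T\geq c_\alpha|n|^{-\tau}\quad\text{for all }n\neq0,
\end{equation}
and that
\begin{equation}\label{range}
d=1,\ 0<\varepsilon<\tfrac12,\qquad\text{or}\qquad d\geq2,\ 0<\varepsilon\leq\varepsilon_0(d,\alpha),
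\end{equation}
where $\varepsilon_0<1/2d$ is the threshold in Theorem~\ref{known} below. For $d=1$ this is the entire localization regime \cite{Jit99}. For almost every $\theta$, the operator $H$ has an orthonormal basis $(\phi_j)_{j\in\J}$ of real, exponentially decaying eigenfunctions, with eigenvalues $\lambda_j$. Let $n_j$ be a point where $|\phi_j|$ is largest. For $\delta=0$, the solutions of \eqref{NLW} are
\[
u^{(0)}(t)=\sum_{j\in S}a_j\cos(\mu_jt+\vartheta_j)\phi_j,\qquad \mu_j=\sqrt{\lambda_j+m},\quad S\subset\J .
\]
A typical localized initial datum has $S=\J$.

Shi and Wang \cite{SW23} start from $\varepsilon=\delta=0$ with finitely many excited sites. For $\delta\ll1$ and $\varepsilon=O(\delta)$, and for most masses and amplitudes, they obtain localized solutions that are quasi-periodic in time. Their theorem leaves two questions. Can $\varepsilon$ stay fixed as $\delta\to0$, so that the linear localized solutions $u^{(0)}$ themselves persist? Can all the modes be excited? We answer both.

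Given $\rho>0$ and $R\geq0$, we take amplitudes
\[
a_j=\xi_j\varrho_j,\qquad \varrho_j=e^{-\rho(|n_j|-R)_+},\qquad \xi\in[1,2]^S,
\]
and give $[1,2]^S$ the product Lebesgue measure. With $\langle\cdot\rangle$ the average over the angles $\varphi_j$, put
\begin{equation}\label{Z}
\mathcal Z(I)=\frac1{p+2}\sum_{n\in\Z^d}\Big\langle\Big(\sum_{j\in S}\sqrt{I_j}\cos\varphi_j\,\phi_j(n)\Big)^{p+2}\Big\rangle .
\end{equation}
A finite set $S$ is called \emph{twisting} if the Hessian of $\mathcal Z$ is invertible on $[1,4]^S$.

\begin{thm}\label{mthm}
Assume \eqref{DC} and \eqref{range}, and fix $p\in2\N$. For almost every $\theta$ there is $\rho_0>0$ with the following property. Let $0<\rho\leq\rho_0$, $R\geq0$, and suppose that either
\begin{itemize}
\item[(I)] $S=\J$, or
\item[(II)] $S$ is finite and twisting, and $|n_j|\leq R$ for $j\in S$.
\end{itemize}
For all small $\delta>0$ there is $\mathcal M_\delta\subset[2,3]$, whose complement has measure $o(1)$, and at most $\exp(-|\log\delta|^{1/3})$ in case {\rm(I)}, such that for each $m\in\mathcal M_\delta$ there is $\mathcal A\subset[1,2]^S$ with
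\[
\meas(\mathcal A)\geq1-\exp(-|\log\delta|^{1.1})
\]
on which the following holds. For $\xi\in\mathcal A$ there are rationally independent frequencies $\omega_j=\mu_j+O(\delta)$, $j\in S$, and a continuous map $U:\T^S\to\ell^2(\Z^d)$, such that $u(t)=U(\vartheta+\omega t)$ solves \eqref{NLW} for every $\vartheta\in\T^S$. These solutions fill an invariant torus homeomorphic to $\T^S$. With $a_j=0$ for $j\notin S$,
\begin{equation}\label{close}
|\langle U(\varphi),\phi_j\rangle-a_j\cos\varphi_j|\leq\delta^{3/4}\varrho_j^2\quad\text{for all }j\in\J,\ \varphi\in\T^S .
\end{equation}
In particular $\sup_t|u(t,n)|\leq Ce^{-\rho|n|/2}$. In case {\rm(II)}, $U$ is real analytic.
\end{thm}

\begin{rem}
Case (I) has no nondegeneracy hypothesis. Apply it with $\delta=e^{-1},e^{-2},\dots$, use the Borel--Cantelli lemma, and rescale $u$. It follows that for almost every $m$ and \emph{every} $\delta>0$, full-dimensional tori of \eqref{NLW} accumulate at $u=0$.
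\end{rem}

\begin{rem}
A single mode is always twisting. Given any $b$ sites, and a Diophantine $\theta$, the modes attached to these sites form a twisting set when $\varepsilon$ is small (Lemma~\ref{sharp}). So (II) gives the states of \cite{SW23} with $\varepsilon$ fixed and $\delta$ arbitrarily small. The exceptional amplitudes now have measure smaller than every power of $\delta$.
\end{rem}

\begin{rem}
Some things are not proved here. Our threshold for $\delta$ depends on $\varepsilon$ and $\theta$, and the exceptional phases are not explicit. So we do not reprove \cite{SW23} in its own regime $\varepsilon=O(\delta)$. We do not treat infinite proper subsets of $\J$, nor finite sets without twist. The mass is an essential parameter, so the proof does not apply to the Schr\"odinger equation.
\end{rem}

\subsection{Earlier work and the random wave equation}
Localized states with finitely many frequencies were constructed for the random Schr\"odinger equation by Bourgain and Wang \cite{BW08} at large disorder, and by Liu and Wang \cite{LW24} at any disorder when $d=1$. For quasi-periodic potentials with small hopping see \cite{GYZ14,SW23,SW24,LSZ25}. Amplitudes were used as lattice parameters in \cite{Yua02}.

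Full-dimensional tori on lattices go back to Fr\"ohlich, Spencer and Wayne \cite{FSW86} and P\"oschel \cite{Pos90}. There the linear part is diagonal and every frequency is an independent parameter. For recent work on lattice Hamiltonians see \cite{CDZZ26,AP26}. For the Schr\"odinger equation on the circle, Bourgain \cite{Bou05} used infinitely many external parameters, and Bernier and Procesi \cite{BP26} have recently dispensed with them. Johansson, Kopidakis and Aubry \cite{JKA10} argued empirically that infinite-dimensional tori occur with positive probability in the random Schr\"odinger lattice with hopping. We know of no earlier construction of full-dimensional tori for \eqref{NLW} or for its random analogue, which our proof also covers.

\begin{thm}\label{rthm}
Let $H=\varepsilon\Delta+V$, where the $V(n)$ are independent with a common bounded density of compact support. Let $d=1$ and $\varepsilon>0$, or $d\geq2$ and $0<\varepsilon\ll1$. Then the conclusions of Theorem~\ref{mthm} hold for almost every $V$, with $[2,3]$ replaced by any compact interval on which $H+m$ is strictly positive.
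\end{thm}

\subsection{Ideas of the proof and new ingredients}
We work in the eigenbasis of $H$ and run a KAM scheme with spatial weights, in the spirit of \cite{Pos90}. The main difficulty is to control infinitely many frequencies without a twist condition. One should not expect such a condition for $S=\J$. For $p=2$, the Hessian of $\mathcal Z$ is a multiple of $(2-\delta_{jl})\sum_n\phi_j(n)^2\phi_l(n)^2$. This is singular for the pair of modes $(\cos t,\sin t)$, $(-\sin t,\cos t)$ when $\sin^22t=2/3$, and the cosine potential produces resonant pairs of sites throughout the lattice. Varying $m$ alone, as in \cite{SW23}, handles only a limited number of frequencies at a time.

We therefore differentiate a divisor $k\cdot\omega$ \emph{once in an amplitude $\xi_l$ and then many times in $m$}. The first derivative gives, to leading order, a sum $\sum_jt_j(\lambda_j+m)^{-1/2}$, where $t_j$ decays exponentially in $|n_j-n_l|$. Few eigenvalues near $\lambda_l$ have their centers near $n_l$. Hence a polynomial of low degree isolates the term $j=l$, and this gives transversality in the sense of R\"ussmann \cite{Rus01}, of an order that grows like a power of $\log|n_l|$. This extends the Vandermonde argument of \cite{SW23}. To use it we control all derivatives in the parameters, by cutting off the small divisors smoothly, cf.\ \cite{EFK15}. We also need a pair of norms in which the higher corrections to $\omega_j$ decay faster in $|n_j|$ than the first one.

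In case (II) the normal frequencies are dense in the spectrum. We keep a Hermitian matrix in the normal form, as in \cite{EK10}. The homological equation is solved by averaging the linear flow in time, a device familiar from quantum spin systems \cite{BMNS12}.

\subsection{Structure of the paper}
Section~2 states a general theorem and sets up coordinates. Section~3 verifies its hypotheses and proves the transversality estimates. Section~4 contains the iteration and the measure estimates.

\section{The general scheme}

Let $H$ be a bounded self-adjoint operator on $\ell^2(\Z^d)$ with a real orthonormal eigenbasis $(\phi_j)$, eigenvalues $\lambda_j$ and centers $n_j$. Put $\J_X=\{j:|n_j|\leq X\}$. Suppose there are $\kappa>0$ and $C_0\geq2$ such that, for all large $X$:
\begin{itemize}
\item[(A1)] $|\phi_j(n)|\leq X^{C_0}e^{-\kappa|n-n_j|}$ for $j\in\J_X$ and $n\in\Z^d$;
\item[(A2)] $|\lambda_i-\lambda_j|\geq\exp(-\log^{C_0}X)$ for distinct $i,j\in\J_X$;
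\item[(A3)] for $l\in\J_X$ and $\log^2X\leq D\leq X$, at most $\log^{C_0}X$ indices $j\in\J_X$ satisfy both $|n_j-n_l|\leq D$ and $|\lambda_j-\lambda_l|\leq D^{-C_0}$.
\end{itemize}

\begin{thm}\label{gthm}
Assume {\rm(A1)--(A3)}, and let $\mathcal I$ be a compact interval on which $H+m\geq c>0$. Then the conclusions of Theorem~\ref{mthm} hold with $\mathcal I$ in place of $[2,3]$ and $\rho_0=\kappa/(4p+4)$.
\end{thm}

Constants $c,C>0$ may change from line to line and may depend on $H,\mathcal I,p,\rho,R,S$. They never depend on $\delta$, on a scale, or on the step of the iteration. By (A1), at least half the mass of $\phi_j$, $j\in\J_X$, lies within distance $C\log X$ of $n_j$. Since $\sum_j\phi_j(n)^2=1$, it follows that
\begin{equation}\label{count}
\#\J_X\leq CX^d,\qquad\#\{j\in\J_X:n_j=n\}\leq C\log^dX,\qquad\sum_n\phi_j(n)^{p+2}\geq\log^{-C}X .
\end{equation}

\subsection{Hamiltonian coordinates}
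Set
\[
L=p^{-1}|\log\delta|,\qquad w(n)=L+\rho(|n|-R)_+,\qquad w_j=w(n_j).
\]
We always take $L$ large. Note that $|n_j|\leq Cw_j$, and that at most $CX^d$ indices have $w_j\leq X$. The function $v=\delta^{1/p}u=\sum_jv_j\phi_j$ solves \eqref{NLW} with $\delta=1$. For $j\in S$ write
\[
v_j=\sqrt{I_j}\cos\varphi_j,\qquad\dot v_j=-\mu_j\sqrt{I_j}\sin\varphi_j,\qquad I_j=e^{-2w_j}(\xi_j^2+2y_j/\mu_j),
\]
and for $j\notin S$ write
\[
v_j=e^{-w_j}\frac{z_j+\bar z_j}{\sqrt{2\mu_j}},\qquad\dot v_j=\ii\mu_je^{-w_j}\frac{z_j-\bar z_j}{\sqrt{2\mu_j}} .
\]
In case (I) there are no variables $z$. The equation becomes $\dot F=\{F,\mathcal H\}$, with
\[
\{F,G\}=\sum_{j\in S}e^{2w_j}(F_{\varphi_j}G_{y_j}-F_{y_j}G_{\varphi_j})+\ii\sum_{j\notin S}e^{2w_j}(F_{z_j}G_{\bar z_j}-F_{\bar z_j}G_{z_j})
\]
and $\mathcal H=\mathcal N_*+\mathcal P$. Here $\mathcal P=\frac1{p+2}\sum_nv(n)^{p+2}$, and $\mathcal N_*=\mathcal N(\mu,\diag\mu)$ is the simplest of the \emph{normal forms}
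\[
\mathcal N(\omega,\Omega)=\sum_{j\in S}\omega_je^{-2w_j}y_j+\sum_{i,j\notin S}\Omega_{ij}e^{-w_i-w_j}\bar z_iz_j,\qquad\omega_j\in\R,\quad\Omega=\Omega^* .
\]
At $z=0$ the average of $\mathcal P$ is $\mathcal Z(I)$. So the first approximation to the frequencies is
\begin{equation}\label{om0}
\omega^{(0)}_j=\mu_j+\frac2{\mu_j}\,\partial_j\mathcal Z\big((e^{-2w_i}\xi_i^2)_{i\in S}\big).
\end{equation}
Expanding \eqref{Z} gives
\begin{equation}\label{Zexp}
\mathcal Z(I)=\sum_{|\mathbf a|_1=p/2+1}c_{\mathbf a}\sum_n\prod_j\big(I_j\phi_j(n)^2\big)^{\mathbf a_j},\qquad0<c\leq c_{\mathbf a}\leq C .
\end{equation}
In particular $\omega_j^{(0)}=\mu_j+O(\delta)$, uniformly in $j$.

\section{Linear analysis}

\subsection{Properties of the eigenbasis}
We use two known facts about the operator in \eqref{NLW}.

\begin{thm}\label{known}
Under \eqref{DC} and \eqref{range} there are $C,\gamma_0>0$ such that for all $n,n'\in\Z^d$, $E\in\R$ and $0<h<1$,
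\begin{gather}
\int_\T\sup_t|\langle\delta_n,e^{-\ii tH}\delta_{n'}\rangle|\,d\theta\leq Ce^{-\gamma_0|n-n'|},\label{EDL}\\
\int_\T\langle\delta_0,1_{[E-h,E+h]}(H)\delta_0\rangle\,d\theta\leq Ch^{1/3}.\label{IDS}
\end{gather}
\end{thm}

The bound \eqref{EDL} is \cite[Theorems 1.2 and 1.3]{GYZ23}; for $d=1$ it was first proved in \cite{JK13}. The bound \eqref{IDS} is H\"older continuity of the integrated density of states. It holds with exponent $1/2$ for $d=1$ \cite{AJ10}, and with any smaller exponent for $d\geq2$ \cite[Theorem 1.1]{CSZ}.

Almost every $\theta$ satisfies, for some $c_\theta>0$,
\begin{equation}\label{DCth}
\|2\theta+n\cdot\alpha\|_\T\geq c_\theta(1+|n|)^{-d-1}\quad\text{for all }n\in\Z^d .
\end{equation}
For $f(x)=\sum_n\phi(n)e^{\ii n\cdot x}$ and $f^\pm=f(\cdot\pm\alpha)$, the equation $H\phi=\lambda\phi$ takes the Aubry dual form
\begin{equation}\label{dual}
\hat Hf:=\tfrac12(e^{\ii\theta}f^++e^{-\ii\theta}f^-)+\hat Vf=\lambda f,\qquad\hat V(x)=2\varepsilon\sum_{s=1}^d\cos x_s .
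\end{equation}
The next lemma is a quantitative version of the usual Wronskian argument for this equation.

\begin{lem}\label{sep}
Assume \eqref{DC} and \eqref{DCth}, and fix $\kappa,C_1>0$. Let $\phi,\tilde\phi$ be orthonormal eigenfunctions, each bounded by $X^{C_1}e^{-\kappa|n-n_0|}$ for its own center $|n_0|\leq X$, with $X$ large. Then their eigenvalues satisfy $\eta:=|\lambda-\tilde\lambda|\geq\exp(-\log^CX)$.
\end{lem}

\begin{proof}
Put $F=(e^{\ii\theta}f^+,f)^T$ and define $\tilde F$ likewise. By \eqref{dual},
\begin{equation}\label{cocycle}
e^{\ii\theta}F=\begin{pmatrix}2(\lambda-\hat V)&-1\\1&0\end{pmatrix}F^- .
\end{equation}
Hence $W=\det(F,\tilde F)$ satisfies $e^{2\ii\theta}W-W^-=2(\lambda-\tilde\lambda)e^{2\ii\theta}f\tilde f$. Solving in Fourier series and using \eqref{DCth}, we get $|W|\leq\eta X^C$.

We have $\max|f|\geq1$. Also $|f|$ has Lipschitz constant at most $\sum_n|n-n_0||\phi(n)|\leq\log^CX$, up to a dimensional factor. By \eqref{DC}, any $M$ consecutive points of an orbit of $x\mapsto x+\alpha$ are $CM^{-c}$-dense in $\T^d$. So every orbit reaches $\{|f|\geq1/2\}$ within $\log^CX$ steps. The matrices in \eqref{cocycle} are bounded, so $|F|\geq1/B$ everywhere, where $B=\exp(\log^CX)$. Increasing $C$, we may assume that $|W|\leq\eta B$, and that $F,\tilde F$ and their gradients are bounded by $B$.

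Let $gF$ be the orthogonal projection of $\tilde F$ on $\C F$. Then $|\tilde F-gF|=|W|/|F|\leq\eta B^2$ and $|\nabla g|\leq CB^4$. By \eqref{cocycle} for $F$ and for $\tilde F$, also $|g-g^-|\leq C\eta B^3$. Using the density of orbits again,
\[
\sup|g-g(0)|\leq CM\eta B^3+CB^4M^{-c}\quad\text{for every }M\geq1 .
\]
If $\eta$ were below a suitable negative power of $B$, this would give $\|\tilde f-g(0)f\|_{L^2}<1$. That is impossible for orthonormal $f,\tilde f$.
\end{proof}

\begin{prop}\label{qpA}
Under \eqref{DC} and \eqref{range}, properties {\rm(A1)--(A3)} hold for almost every $\theta$.
\end{prop}

\begin{proof}
The passage from \eqref{EDL} to (A1) follows \cite{DJLS96}. By Fubini's theorem, for almost every $\theta$,
\[
\sup_t|\langle\delta_n,e^{-\ii tH}\delta_{n'}\rangle|\leq C(1+|n'|)^{d+1}e^{-\gamma_0|n-n'|/2}.
\]
The spectrum is then pure point by the RAGE theorem. Averaging in $t$ shows that the kernel of each eigenprojection obeys the same bound. So each eigenspace is spanned by exponentially decaying vectors, and it has dimension one by Lemma~\ref{sep}. Now $\phi_j(n)^2\leq|\phi_j(n)\phi_j(n_j)|$ gives (A1) with $\kappa=\gamma_0/4$, and Lemma~\ref{sep} gives (A2).

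For (A3), let $h=D^{-C_0}$ and $\Lambda=\{|n|\leq\log^2X\}$. Let $\Theta$ be the set of phases $\theta'$ for which some $\psi$ supported in $\Lambda$ satisfies $\|(H_{\theta'}-\lambda_l)\psi\|<2h\|\psi\|$. If $j$ is counted in (A3), then truncating $\phi_j$ shows that $\theta+n_j\cdot\alpha\in\Theta$. For $\theta'\in\Theta$, the trace over $\Lambda$ of $1_{[\lambda_l-4h,\lambda_l+4h]}(H_{\theta'})$ is at least $3/4$. Thus $\meas\Theta\leq C(\#\Lambda)h^{1/3}\leq CD^{d-C_0/3}$ by \eqref{IDS}.

The boundary points of $\Theta$ are zeros of the determinant of $(H_{\theta'}-\lambda_l)^2-4h^2$ compressed to $\Lambda$. This is a trigonometric polynomial in $\theta'$ of exact degree $2\#\Lambda$. So $\Theta$ is a union of at most $C\#\Lambda$ intervals. If $C_0$ is large, then by \eqref{DC} each of them contains at most one point $\theta+n\cdot\alpha$ with $|n-n_l|\leq D$. By \eqref{count}, at most $C\log^{3d}X$ indices are counted.
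\end{proof}

The next lemma only serves to exhibit twisting sets. It is the dual form of the Dinaburg--Sinai theorem \cite{DS75}, and we prove it by the factorization of \cite{LM01}.

\begin{lem}\label{sharp}
Assume \eqref{DC} and \eqref{DCth}, and fix distinct sites $n^{(1)},\dots,n^{(b)}$. As $\varepsilon\to0$, $H$ has real normalized eigenfunctions that converge in $\ell^2$ to the $\delta_{n^{(l)}}$, uniformly in $\theta$ for fixed $c_\theta$. For small $\varepsilon$ they form a twisting set.
\end{lem}

\begin{proof}
By translation it suffices to treat the site $0$. Let $f$ be analytic and close to $1$, and let $e=(\hat H-\lambda)f$. For any function $g$,
\[
f(\hat H-\lambda)(fg)=\tfrac12(e^{\ii\theta}\zeta-e^{-\ii\theta}\zeta^-)+fge,\qquad\zeta=ff^+(g^+-g).
\]
Solve $\frac12(e^{\ii\theta}\zeta-e^{-\ii\theta}\zeta^-)=f(tf-e)$ for $\zeta$, using \eqref{DCth}. Choose $t\in\C$ so that $\zeta/(ff^+)$ has mean zero. This is possible since the coefficient of $t$ in that mean is close to $1/(\ii\sin\theta)$. Then solve for $g$, using \eqref{DC}. The pair $(f+fg,\lambda+t)$ has error $g(e-tf)$. On a strip narrower by $\sigma$, this is $O(\sigma^{-C}\|e\|^2)$. Starting from $(1,\cos\theta)$, whose error is $O(\varepsilon)$, the Newton iteration converges to a solution of \eqref{dual} with $f=1+O(\varepsilon)$. Take the real part of its sequence of Fourier coefficients and normalize. Finally, $\mathcal Z$ depends continuously on the modes in $\ell^2$, and it equals $c\sum_lI_l^{p/2+1}$ for the modes $\delta_{n^{(l)}}$.
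\end{proof}

\begin{prop}\label{ranA}
For the operators in Theorem~\ref{rthm}, {\rm(A1)--(A3)} hold almost surely.
\end{prop}

\begin{proof}
The analogue of \eqref{EDL} holds by \cite{KS80,Aiz94}, and the eigenvalues are simple \cite{Sim94}. This gives (A1) as above. For the rest we argue as in \cite{KM06}. Suppose $\ell$ modes in $\J_X$ have centers in a cube of radius $D\geq\log^2X$ and eigenvalues in an interval of length $h\geq X^{-C}$. By (A1), the restriction of $H$ to the doubled cube has $\ell$ eigenvalues in the tripled interval. For a given cube and interval this has probability at most $(ChD^d)^\ell/\ell!$, by the generalized Minami estimate \cite{CGK09}. Take $(\ell,D,h)=(2,X,X^{-2d-2})$ for (A2), and $\ell=\lceil\log^2X\rceil$, $h=4D^{-d-1}$ for (A3). Sum over the cubes and over a covering of the spectrum by overlapping intervals. In both cases the result is summable over $X\in\N$, and the Borel--Cantelli lemma applies.
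\end{proof}

\subsection{Transversality in the mass}
From now on we assume only (A1)--(A3).

\begin{lem}\label{isolate}
Fix $C_1$ and let $X$ be large. Let $g(m)=\sum_jt_j/\mu_j(m)$, where $|t_l|\geq1/X$ for some $l\in\J_{X/2}$. The following hold at every $m\in\mathcal I$.
\begin{itemize}
\item[(1)] If $t$ is supported on at most $\ell$ points of $\J_X$, then $\max_{0\leq a<\ell}|g^{(a)}(m)|\geq\exp(-\ell\log^CX)$.
\item[(2)] If $|t_j|\leq X^{C_1}e^{-\kappa|n_j-n_l|/2}$ for all $j$, then $\max_{0\leq a\leq\log^CX}|g^{(a)}(m)|\geq\exp(-\log^CX)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\zeta_j=\mu_j^{-2}\in[c,C]$, so that $|\zeta_i-\zeta_j|$ is comparable to $|\lambda_i-\lambda_j|$. We have $g^{(a)}=c_a\sum_jt_j\mu_j^{-1}\zeta_j^a$ with $|c_a|\geq1/2$. Hence, for every polynomial $f=\sum_af_a\zeta^a$,
\begin{equation}\label{poly}
\Big|\sum_jt_j\mu_j^{-1}f(\zeta_j)\Big|\leq2\sum_a|f_a|\cdot\max_{a\leq\deg f}|g^{(a)}|.
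\end{equation}
For (1), let $f$ be the product of the $\zeta-\zeta_j$ over the $j\neq l$ in the support, and use (A2).

For (2), take $D=\log^{2C_0+1}X$ and $M=\lceil D^{2C_0+2}\rceil$. Let $\mathcal C$ be the set of $j\neq l$ counted in (A3), and put
\[
f(\zeta)=\big(1-c(\zeta-\zeta_l)^2\big)^M\prod_{j\in\mathcal C}(\zeta-\zeta_j).
\]
Here $c$ is so small that the first bracket lies in $[0,1]$ at every $\zeta_j$. By (A2) and (A3), $|f(\zeta_l)|\geq\exp(-2\log^{2C_0}X)$, and $|f(\zeta_j)|\leq\exp(C\log^{C_0}X)$ for all $j$. If $j\neq l$ and $|n_j-n_l|\leq D$, then either $f(\zeta_j)=0$ or the first factor of $f$ is at most $e^{-cD^2}$. The sum of $|t_j|$ over $|n_j-n_l|>D$ is at most $X^Ce^{-\kappa D/4}$, by \eqref{count}. So the terms $j\neq l$ contribute at most $e^{-\kappa D/5}$ to \eqref{poly}, which is less than half the term $j=l$. Since $\deg f\leq\log^CX$ and $\sum|f_a|\leq C^{\deg f}$, this proves (2).
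\end{proof}

We need the following sublevel estimate with explicit dependence on the order; cf.\ \cite[Section 3.1]{SW23}.

\begin{lem}\label{sublevel}
Let $\ell\geq1$, $B\geq2$ and $f\in C^{\ell+1}(\mathcal I;\R)$. Suppose that $\max_{0\leq a\leq\ell}|f^{(a)}|\geq1/B$ and $\max_{1\leq a\leq\ell+1}|f^{(a)}|\leq B$ at every point. Then $\meas\{|f|\leq\eta\}\leq C\ell^3B^3\eta^{1/\ell}$ for $0<\eta<1$.
\end{lem}

\begin{proof}
Split $\mathcal I$ into $CB^2$ intervals of length at most $1/2B^2$. On each of them, some $|f^{(a)}|$ with $a\leq\ell$ stays above $1/2B$. If $a\geq1$, the classical estimate \cite[Lemma A.5]{SW24} bounds the sublevel set in that interval by $Ca^3(2B\eta)^{1/a}$. If $a=0$, the set is empty unless $2B\eta\geq1$, and then the trivial bound suffices.
\end{proof}

Lemma~\ref{isolate}(1), applied to $\partial_m(k\cdot\mu)$, and Lemma~\ref{sublevel} give

\begin{cor}\label{lin}
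Let $X$ be large. Let $k\neq0$ be an integer vector supported on at most $\ell$ points of $\J_{X/2}$, with all $|k_j|\leq X$. Then for $0<\eta<1$,
\[
\meas\{m\in\mathcal I:|k\cdot\mu|\leq\eta\}\leq\exp(\ell\log^CX)\,\eta^{1/\ell}.
\]
\end{cor}

\section{Nonlinear Analysis}

We fix the exponents
\[
q=p+\tfrac32,\qquad K=2q-2=2p+1,\qquad\beta=1-\frac1{10(d+1)},\qquad\beta'=\frac{1+\beta}2,
\]
and define $A>1$ by $A/(A-1)=\beta'/\beta$.

\subsection{Norms and Poisson brackets}
For a function $f$ on $\mathcal I\times[1,2]^S$ that is continuous in the product topology and smooth in each pair $(m,\xi_l)$, set
\begin{equation}\label{DCnorm}
\|f\|=\sup_{l\in S}\sum_{a,a'\geq0}e^{-(a+a')^A}\,\frac{\sup|\partial_m^a\partial_{\xi_l}^{a'}f|}{a!\,a'!}.
\end{equation}
Since $(x+x')^A\geq x^A+x'^A$, the functions of finite norm form a Banach algebra. The norms of $\xi_j^{\pm1}$ and $\mu_j^{\pm1/2}$ are bounded uniformly in $j$.

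We consider series $F=\sum F_{\mathfrak m}\mathfrak m$, with coefficients in this algebra, in the monomials $\mathfrak m=e^{\ii k\cdot\varphi}y^{\mathbf a}z^{\mathbf b}\bar z^{\mathbf c}$. All multi-indices have finite support, and constant terms are discarded. The \emph{degree} of $\mathfrak m$ is $2|\mathbf a|_1+|\mathbf b|_1+|\mathbf c|_1$. Its \emph{height} is
\[
h=|k|_w+|\mathbf b|_w+|\mathbf c|_w,\qquad\text{where }|k|_w=\sum_j|k_j|w_j .
\]
Let $w_-$ and $w_+$ be the least and the largest $w_j$ among the indices occurring in $\mathfrak m$. For $0<s<1$ define
\[
|F|_s=\sum_{\mathfrak m}\|F_{\mathfrak m}\|e^{sh}s^{|\mathbf a|_1}e^{K(w_+-w_-)+qw_-},\qquad
|F|_s^\sharp=\sum_{\mathfrak m}\|F_{\mathfrak m}\|e^{sh}s^{|\mathbf a|_1}e^{Kw_+}.
\]
Then $|F|_s\leq|F|_s^\sharp$. The point of the next lemma is that a bracket is controlled in the stronger norm. We write $\ad_\chi F=\{F,\chi\}$.

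\begin{lem}\label{bracket}
We have $|\{F,G\}|_s^\sharp\leq4(\sigma\sigma')^{-1}|F|_{s+\sigma}|G|_{s+\sigma'}$. Consequently, for $\nu\geq1$,
\[
\frac1{\nu!}|\ad_\chi^\nu F|^\sharp_{s-2\sigma}\leq\big(4e\sigma^{-2}|\chi|_s\big)^\nu|F|_s .
\]
\end{lem}

\begin{proof}
Consider two monomials contracted at the index $j$, with ranges $[w_-,w_+]$ and $[w_-',w_+']$. Both ranges contain $w_j$, and we may assume $w_+\geq w_+'$. Since $K-q=q-2$,
\[
K(w_+-w_-)+qw_-\geq Kw_+-(q-2)w_j,\qquad K(w_+'-w_-')+qw_-'\geq qw_j .
\]
The sum is at least $Kw_++2w_j$. This pays for the strong weight of the result and for the factor $e^{2w_j}$ in the bracket. Heights are subadditive. The factors produced by differentiation are absorbed by $h\leq e^{\sigma h}/\sigma$ and $as^{a-1}\leq(s+\sigma)^a/\sigma$. For the second claim, apply the first $\nu$ times, with margin $\sigma/\nu$ for $F$ and $\sigma$ for $\chi$.
\end{proof}

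\begin{lem}\label{initial}
There is $s_0\in(0,1)$ such that $|\mathcal P|_{s_0}\leq e^{-L/6}$.
\end{lem}

\begin{proof}
Choose $s_0\leq1/(4p+8)$ so small that the binomial series of $\sqrt{\xi_j^2+2y_j/\mu_j}$ converges in the algebra for $|y_j|\leq2s_0$. Without the last weight in $|\cdot|_{s_0}$, the series $v_j$ then has norm at most $Ce^{-(1-s_0)w_j}$, and this reduced norm is submultiplicative.

Consider a tuple $(j_1,\dots,j_{p+2})$ whose weights span $[w_-,w_+]$. The two extreme centers are at distance at least $(w_+-w_-)/\rho$. So (A1) bounds the coefficient $\sum_n\prod_i\phi_{j_i}(n)$ by $Cw_+^Ce^{-\kappa(w_+-w_-)/2\rho}$. The last weight increases with the range, so the tuple contributes at most
\[
Cw_+^C\exp\Big(\big(K-\tfrac\kappa{2\rho}\big)(w_+-w_-)+\big(q-(1-s_0)(p+2)\big)w_-\Big)\leq Cw_+^Ce^{-w_+/4}.
\]
Here we used $\kappa/2\rho\geq K+1$. There are polynomially many tuples with $w_+\leq X$, and $w_+\geq L$, so the sum is at most $e^{-L/6}$.
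\end{proof}

\subsection{The homological equation}
Let $N\geq L$ and $\gamma=e^{-N^\beta}$. Let $\Pi$ be the projection on the monomials of degree at most $2$ that have $|k|_w\leq N$ and contain $z_j,\bar z_j$ only for $w_j\leq N$. A monomial of degree at most $2$ removed by $\Pi$ has height greater than $N$. Let $[\,\cdot\,]$ be the projection on the monomials $y_j$ and $\bar z_iz_j$ with $k=0$.

Suppose $\mathcal N=\mathcal N(\omega,\Omega)$ satisfies $\mathcal N-\mathcal N_*\in{\rm Ran}\,\Pi$. Then $\mathcal L=-\ii\{\cdot,\mathcal N\}$ preserves ${\rm Ran}\,\Pi$. It splits into blocks according to $k$ and to the type $1,y_j,z,\bar z,zz,z\bar z,\bar z\bar z$ of the monomial. In the variables $e^{-w_j}z_j$, $e^{-w_j}\bar z_j$, each block is a Hermitian matrix of size at most $N^C$. It equals $k\cdot\omega$ plus an action of $\Omega^T$ or $-\Omega$ on each normal index. Its eigenvalues have the form
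\begin{equation}\label{div}
k\cdot\omega+\varsigma e+\varsigma'e',\qquad\varsigma,\varsigma'\in\{0,\pm1\},
\end{equation}
where $e,e'$ are eigenvalues of $\Omega$ restricted to $\{w_j\leq N\}$. We call $\mathcal N$ \emph{nonresonant} at $(m,\xi)$ if all the numbers \eqref{div} with $|k|_w\leq N$ have modulus at least $\gamma$, except those with $k=0$ and $\varsigma+\varsigma'=0$. In case (I) this means $|k\cdot\omega|\geq\gamma$ for $0<|k|_w\leq N$.

Take an even cutoff $\psi_0$ supported in $[-1,1]$, equal to $1$ near $0$, in a Gevrey class of order less than $2$. The odd function $\psi(x)=(1-\psi_0(x))/x$ equals $1/x$ for $|x|\geq1$. Moreover $\psi(x)=\int e^{\ii tx}\hat\psi(t)\,dt$ with $|\hat\psi(t)|\leq Ce^{-|t|^{1/2}}$. For \emph{all} parameters, and $Y\in{\rm Ran}\,\Pi$, define
\[
\mathcal GY=(\ii\gamma)^{-1}\psi(\mathcal L/\gamma)(Y-[Y]).
\]
The map $\mathcal G$ preserves real series. At nonresonant parameters,
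\begin{equation}\label{hom}
\{\mathcal N,\mathcal GY\}=-(Y-[Y]).
\end{equation}

\begin{lem}\label{solve}
If $s_0/2\leq s\leq s_0$ and $|\mathcal N-\mathcal N_*|_s\leq1$, then $|\mathcal GY|_s\leq\exp(CN^{\beta'})|Y|_s$.
\end{lem}

\begin{proof}
Work in one block, with the weighted $\ell^1$ norm induced by $|\cdot|_s$.

{\bf Step 1.} We show that $\|e^{\ii t\mathcal L}\|_{\rm op}\leq B:=(N+|t|)^C$ at each parameter. This is trivial for scalar blocks, and hence in case (I). In general it suffices to let $e^{\ii t\Omega}$ act on one index $i$ while the other is frozen. As a function of $i$, the weight is $e^{G(w_i)}$, where $G$ has Lipschitz constant at most $K'=K-1+s$. The hypothesis on $\mathcal N$ gives
\begin{equation}\label{Wdecay}
\|\Omega_{ij}-\mu_i\delta_{ij}\|\leq\exp\big(-K'|w_i-w_j|-\min(w_i,w_j)\big).
\end{equation}
Let $M=C\log(N+|t|)$ and $g=\diag e^{G(\max(w_i,M))}$. This modified weight differs from the original one by factors at most $e^{K'M}$. The entries of $g\Omega g^{-1}-\Omega$ vanish when $i=j$ or $w_i,w_j\leq M$. By \eqref{Wdecay}, the others are at most $2e^{-M}$. So this matrix has $\ell^2$ norm at most $1/(1+|t|)$ if the constant in $M$ is large. As $\Omega$ is Hermitian, Gronwall's inequality bounds the $\ell^2$ norm of $ge^{\ii t\Omega}g^{-1}$ by a constant. Returning to the original weight and to $\ell^1$ costs a power of $N+|t|$.

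{\bf Step 2.} Form the norm \eqref{DCnorm} with operator norms in place of absolute values. By \eqref{Wdecay} and $\|\omega_j\|\leq C$, the norm of $\mathcal L$ is at most $N^C$. Duhamel's expansion writes a Taylor coefficient of $e^{\ii t\mathcal L}$ of order $\ell\geq1$ as a sum of time-ordered integrals. Each contains $\nu+1$ propagators and $\nu$ Taylor coefficients of $\mathcal L$, of orders $\ell_i\geq1$ with $\sum\ell_i=\ell$. Since $\ell^A-\sum\ell_i^A\geq\nu^A-\nu$, the norm of $e^{\ii t\mathcal L}$ is at most
\[
\sum_{\nu\geq0}B^{\nu+1}(|t|N^C)^\nu e^{\nu-\nu^A}\leq\exp\big(C\log^{A/(A-1)}(N+|t|)\big).
\]
This bounds each weighted matrix entry in the algebra, and the block has size at most $N^C$. Replace $t$ by $t/\gamma$ and integrate against $\hat\psi(t)$. The lemma follows from $\beta A/(A-1)=\beta'$.
\end{proof}

\subsection{The Inductive Theorem}
For $r\geq0$ put
\[
\epsilon_r=\exp\big(-\tfrac L6(\tfrac32)^r\big),\quad\sigma_r=\frac{s_0}{20(r+1)^2},\quad s_{r+1}=s_r-5\sigma_r,\quad N_r=\frac{|\log\epsilon_r|}{\sigma_r}.
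\]
Then $s_r>s_0/2$, $N_0\geq L$ and $N_{r+1}\geq\frac32N_r$. For each fixed $C$, and $L$ large,
\begin{equation}\label{loss}
\exp(CN_r^{\beta'})\leq\epsilon_r^{-1/8}\quad\text{for all }r .
\end{equation}
Let $\Pi_r$ and $\gamma_r$ correspond to $N=N_r$, and let $\Pi_{-1}=\Pi_0$.

\begin{thm}\label{ind}
There are real series $\chi_r$ and $\mathcal H_r=\mathcal N_r+P_r+Q_r$, defined for all parameters, with $\mathcal H_0=\mathcal H$ and the following properties. The term $\mathcal N_r=\mathcal N(\omega^{(r)},\Omega^{(r)})$ is a normal form, $P_r$ has degree at most $2$, and $Q_r$ contains only degrees $\geq3$. Moreover:
\begin{itemize}
\item[\bf(Hi)] $|P_r|_{s_r}\leq\epsilon_r$, $|Q_r|_{s_r}\leq1$, $|\mathcal N_r-\mathcal N_*|_{s_r}\leq1$, and both $|\chi_r|_{s_r-2\sigma_r}$ and $|\mathcal N_{r+1}-\mathcal N_r|_{s_{r+1}}$ are at most $\epsilon_r^{3/4}$;
\item[\bf(Hii)] $\mathcal N_r=\mathcal N_*+\Pi_{r-1}[\mathcal P+B_r]$ for some series $B_r$ with $|B_r|^\sharp_{s_0/2}\leq s_0/2$;
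\item[\bf(Hiii)] $e^{\ad_{\chi_r}}\mathcal H_r=\mathcal H_{r+1}$ at each parameter where $\mathcal N_r$ is nonresonant at scale $N_r$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\mathcal N_0=\mathcal N_*+\Pi_0[\mathcal P]$, which agrees with \eqref{om0}. Split the rest of $\mathcal H$ by degree, and use Lemma~\ref{initial}.

Given $\mathcal H_r$, we drop the index $r$. A bracket with $Q$ raises the degree by at least one. Hence the equations
\[
Y=\Pi(P+\{Q,\chi\}),\qquad\chi=\mathcal GY
\]
determine the parts of $Y$ and $\chi$ of degrees $0$, $1$, $2$ in turn. Put
\[
E=\sum_{\nu\geq1}\ad_\chi^\nu\Big(\frac P{\nu!}-\frac{Y-[Y]}{(\nu+1)!}\Big)+\sum_{\nu\geq2}\frac{\ad_\chi^\nu Q}{\nu!},
\]
and define
\[
\mathcal N_{r+1}=\mathcal N+[Y],\qquad P_{r+1}+Q_{r+1}=Q+(1-\Pi)(P+\{Q,\chi\})+E .
\]
Then (Hiii) follows from \eqref{hom} by expanding the exponential.

Write $\Gamma$ for any factor $\exp(CN^{\beta'})$, and note that $1/\sigma\leq N$. Lemmas \ref{bracket} and \ref{solve} give
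\[
|Y|_{s-2\sigma}+|\chi|_{s-2\sigma}+|\{Q,\chi\}|^\sharp_{s-3\sigma}\leq\Gamma\epsilon,\qquad|E|^\sharp_{s-4\sigma}\leq\Gamma\epsilon^2 .
\]
The terms of degree at most $2$ in $(1-\Pi)(P+\{Q,\chi\})$ have height greater than $N$. They gain the factor $e^{-\sigma N}=\epsilon$ when $s$ decreases by $\sigma$. By \eqref{loss}, $|P_{r+1}|_{s_{r+1}}\leq\Gamma\epsilon^2\leq\epsilon_{r+1}$. The increments of $\mathcal N$ and $Q$ are at most $\epsilon^{3/4}$, and these have a small sum. This proves (Hi).

Finally, $[\mathcal H_{r+1}]=[\mathcal H_r]+[\{Q_r,\chi_r\}+E_r]$ and $\mathcal N_{r+1}-\mathcal N_*=\Pi_r[\mathcal H_r-\mathcal N_*+\{Q_r,\chi_r\}]$. So (Hii) holds with $B_{r+1}=\sum_{r'\leq r}\{Q_{r'},\chi_{r'}\}+\sum_{r'<r}E_{r'}$, whose strong norm is at most $2\epsilon_0^{3/4}$.
\end{proof}

Reading off the coefficients of the $y_j$ in (Hi) and (Hii), we obtain
\begin{equation}\label{freq}
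\|\omega_j^{(r)}-\mu_j\|\leq e^{-w_j},\qquad\sum_{j\in S}e^{(2p-1)w_j}\|\omega^{(r)}_j-\omega_j^{(0)}\|\leq1 .
\end{equation}

\subsection{Construction of the solutions}
Let $\mathcal O\subset\mathcal I\times[1,2]^S$ be the closed set on which every $\mathcal N_r$ is nonresonant at scale $N_r$.

\begin{prop}\label{sol}
For $(m,\xi)\in\mathcal O$, there are $\omega$ and $U$ as in Theorem~\ref{mthm}.
\end{prop}

\begin{proof}
Let $\mathcal D_s$ be the complex domain in $\ell^\infty$ where ${\rm Im}\,\varphi$, $y$, $z$, $\bar z$ have supremum norm less than $s$. A monomial containing the index $j$ has last weight at least $e^{qw_j}$. So if $|F|_s<\infty$, the vector field $X_F$ is holomorphic on $\mathcal D_{s-\sigma}$, and its components of index $j$ are at most $\sigma^{-1}|F|_se^{-(q-2)w_j}$.

By (Hi) and Cauchy's estimate, the time one map $\Phi_r$ of $\chi_r$ sends $\mathcal D_{s_{r+1}}$ into $\mathcal D_{s_r}$. It moves the coordinates of index $j$ by at most $\epsilon_r^{1/2}e^{-(q-2)w_j}$, and $\|D\Phi_r-{\rm Id}\|\leq\epsilon_r^{1/2}$. By Taylor's formula, Lemma~\ref{bracket} and (Hiii), $\mathcal H_r\circ\Phi_r=\mathcal H_{r+1}$ up to a constant. Since $\sum e^{-2w_j}<\infty$, the symplectic form is bounded and weakly nondegenerate on $\ell^\infty$. It is preserved by $\Phi_r$, which therefore conjugates the two Hamiltonian vector fields.

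The maps $\Psi_r=\Phi_0\circ\dots\circ\Phi_{r-1}$ converge uniformly on $\mathcal D_{s_0/2}$ to a map $\Psi$, and $\|D\Psi_r-{\rm Id}\|\leq1/2$. Also $\omega^{(r)}\to\omega$ uniformly. At $y=z=0$ the field of $\mathcal N_r+Q_r$ is $(\omega^{(r)},0,0)$. So $x_r(t)=\Psi_r(\vartheta+\omega^{(r)}t,0,0)$ satisfies $\dot x_r=X_{\mathcal H}(x_r)+O(\epsilon_r^{1/2})$. In the limit, $\Psi(\vartheta+\omega t,0,0)$ is an exact solution.

Let $U(\varphi)$ be the value of $u$ at $\Psi(\varphi,0,0)$. The bound on the displacements gives \eqref{close}, because $e^{-(q-2)w_j}\leq\delta^{3/4}\varrho_j$. The decay of $u$ then follows from (A1). Each $X_{\chi_r}$ is a uniform limit of fields involving finitely many coordinates, so $\Psi(\cdot,0,0)$ is continuous in the product topology. It is injective on $\T^S$ since $\Psi-{\rm Id}$ is periodic with Lipschitz constant at most $1/2$. Thus it gives an embedding of $\T^S$ in $\ell^2\times\ell^2$. By \eqref{om0} and \eqref{freq}, $\omega_j=\mu_j+O(\delta)$. For $k\neq0$ and $r$ large, $|k\cdot\omega|\geq\gamma_r-|k|_1\epsilon_r^{1/2}>0$ by \eqref{loss}.
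\end{proof}

It remains to show that $\mathcal O$ is large. In each case we find $\mathcal M'\subset\mathcal I$ such that
\begin{equation}\label{goal}
\meas\big((\mathcal M'\times[1,2]^S)\setminus\mathcal O\big)\leq C\exp(-L^{6/5}).
\end{equation}

\subsection{Measure estimates when all modes are excited}

\begin{prop}\label{mI}
In case {\rm(I)}, \eqref{goal} holds with $\meas(\mathcal I\setminus\mathcal M')\leq2\exp(-L^{2/5})$.
\end{prop}

\begin{proof}
Fix $r$, write $N=N_r$ and $\gamma=\gamma_r$, and let $0<|k|_w\leq N$. Put $f=k\cdot\omega^{(r)}$. Choose $l$ to maximize $|k_j|e^{-(p+1/2)w_j}$, so that
\begin{equation}\label{choice}
|k_j|\leq|k_l|e^{(p+1/2)(w_j-w_l)}\quad\text{for all }j .
\end{equation}

{\bf Case 1:} $w_l>N^{3/4}$. By \eqref{choice}, $w_j\geq w_l-\log N\geq N^{3/4}/2$ on the support of $k$. Hence $|k|_1\leq2N^{1/4}$, and \eqref{freq} gives $|f-k\cdot\mu|\leq N\exp(-N^{3/4}/2)$. Remove from $\mathcal I$ the masses with $|k\cdot\mu|\leq\exp(-N^{2/3})$. For the remaining masses, $|f|\geq\gamma$ for all $\xi$.

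There are at most $\exp(CN^{1/4}\log N)$ such $k$. By Corollary~\ref{lin} with $X=N^2$, each removes measure at most $\exp(N^{1/4}\log^CN-N^{5/12}/2)$. The total at step $r$ is at most $\exp(-N^{2/5})$. Let $\mathcal M'$ be what remains after all steps.

{\bf Case 2:} $w_l\leq N^{3/4}$. This forces $N\geq L^{4/3}$. By \eqref{om0},
\[
\partial_{\xi_l}\omega_j^{(0)}=\frac{c_{jl}}{\mu_j(m)},\qquad c_{jl}=4\xi_le^{-2w_l}\,\partial_j\partial_l\mathcal Z\big((e^{-2w_i}\xi_i^2)_i\big),
\]
and $c_{jl}$ does not depend on $m$. Put $X=w_l^2$, so that $l\in\J_{X/2}$. All terms in \eqref{Zexp} are nonnegative, so \eqref{count} gives
\[
c_{ll}\geq ce^{-pw_l}\sum_n\phi_l(n)^{p+2}\geq e^{-pw_l}/X .
\]
By (A1), $\sum_ie^{-2w_i}\phi_i(n)^2\leq C(1+|n|)^Ce^{-2w(n)}$. Using \eqref{Zexp}, (A1) and $p\rho\leq\kappa/4$,
\[
0\leq c_{jl}\leq Ce^{-2w_l}\sum_n\phi_j(n)^2\phi_l(n)^2(1+|n|)^Ce^{-(p-2)w(n)}\leq X^Ce^{-pw_l}e^{-\kappa|n_j-n_l|}.
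\]
Since $(p+\frac12)\rho\leq\kappa/4$, it follows from \eqref{choice} that the numbers $t_j=e^{pw_l}c_{jl}k_j/k_l$ satisfy the hypotheses of Lemma~\ref{isolate}(2).

Next, $p+\frac12\leq2p-1$. So \eqref{freq} and \eqref{choice} give
\[
\|k\cdot(\omega^{(r)}-\omega^{(0)})\|\leq|k_l|e^{-(p+1/2)w_l}.
\]
Therefore $G=e^{pw_l}k_l^{-1}\partial_{\xi_l}f$ satisfies
\[
\Big|\partial_m^a\Big(G-\sum_jt_j/\mu_j\Big)\Big|\leq a!\,e^{(a+1)^A}e^{-w_l/2}\quad\text{for all }a .
\]
For $a\leq\log^CX$ the right side is at most $e^{-w_l/4}$, which is negligible compared with the lower bound in Lemma~\ref{isolate}(2). So for every fixed $\xi$, Lemma~\ref{sublevel} applies to $G$ as a function of $m$, with $\ell$ and $\log B$ at most $\log^CN$. If $|\partial_{\xi_l}f|<\gamma^{1/3}$, then $|G|\leq\gamma^{1/4}$, because $w_l\leq N^{3/4}$ and $\beta>3/4$. Hence
\[
\meas\{(m,\xi):|\partial_{\xi_l}f|<\gamma^{1/3}\}\leq\exp(-N^\beta/\log^CN).
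\]
Now fix all the parameters except $\xi_l$. We have $|\partial_{\xi_l}^2f|\leq CN$. Split $[1,2]$ into $CN\gamma^{-1/3}$ equal intervals, on each of which $\partial_{\xi_l}f$ varies by at most $\gamma^{1/3}/2$. In each of them, the set where $|f|<\gamma$ and $|\partial_{\xi_l}f|\geq\gamma^{1/3}$ has measure at most $4\gamma^{2/3}$. Altogether,
\[
\meas\{(m,\xi):|f|<\gamma\}\leq\exp(-N^\beta/\log^CN).
\]

Any $\ell$ distinct indices have total weight at least $c\ell^{1+1/d}$. So $k$ has at most $CN^{d/(d+1)}$ nonzero entries, and there are at most $\exp(CN^{d/(d+1)}\log N)$ vectors $k$. Since $\beta>\max(\frac d{d+1},\frac9{10})$, Case~2 excludes measure at most $\exp(-N^{9/10})$ at step $r$. Summing over the $r$ with $N_r\geq L^{4/3}$ proves \eqref{goal}.
\end{proof}

\subsection{Measure estimates for finitely many modes}

\begin{prop}\label{mII}
In case {\rm(II)}, for every $\eta_0>0$ and all sufficiently small $\delta$, \eqref{goal} holds with $\meas(\mathcal I\setminus\mathcal M')\leq2\eta_0$.
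\end{prop}

\begin{proof}
Here $w_j=L$ on $S$. Write $N=N_r$ and $\gamma=\gamma_r$. By (Hii), in $C^1(m,\xi)$ and in operator norm,
\begin{equation}\label{expand}
\omega_j^{(r)}=\mu_j+\frac{2\delta}{\mu_j}\partial_j\mathcal Z(\xi^2)+O(\delta^{3/2}),\qquad\Omega^{(r)}=\diag\mu+\delta\,\pi W\pi+O(\delta^{3/2}).
\end{equation}
Here $\xi^2=(\xi_j^2)_{j\in S}$, $\pi$ is a coordinate projection, and
\[
W_{ij}=\frac{p+1}{2\sqrt{\mu_i\mu_j}}\sum_n\phi_i(n)\phi_j(n)\Big\langle\Big(\sum_{l\in S}\xi_l\cos\varphi_l\,\phi_l(n)\Big)^p\Big\rangle .
\]
The last average decays in $n$. So the $\partial_{\xi_l}W$ are compact operators, depending continuously on $(m,\xi)$.

Label the eigenvalues $e_j$ of $\Omega^{(r)}$ on $\{w_j\leq N\}$ in the order of the $\lambda_j$. They are Lipschitz, and $e_j=\mu_j+O(\delta)$. Along a coordinate line, almost everywhere, $\partial e_j=\langle\psi,\partial\Omega^{(r)}\psi\rangle$ for some unit eigenvector $\psi$ of $e_j$. This vector satisfies $\|(\diag\mu-\mu_j)\psi\|=O(\delta)$. In particular,
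\begin{equation}\label{HF}
\partial_m(e_j-\mu_j)=O(\delta),\qquad\partial_{\xi_l}e_j=O(\delta).
\end{equation}
The conditions \eqref{div} with $k=0$ hold since $e_j\geq c$. For $k\neq0$ put
\[
f=k\cdot\omega^{(r)}+\varsigma e_i+\varsigma'e_j,\qquad f_0=k\cdot\mu+\varsigma\mu_i+\varsigma'\mu_j .
\]

{\bf Scales $N\leq L^2$.} There are at most $L^C$ functions $f_0$, each involving at most $\#S+2$ modes. By Corollary~\ref{lin}, all of them satisfy $|f_0|\geq\exp(-L^{1/2})$ outside a set of masses of measure less than $\eta_0$, which we remove. Then $|f|\geq\gamma$, because $f-f_0=O(L^2\delta)$.

{\bf Scales $N>L^2$.} By \eqref{expand} and the twist condition, there are $c_1>0$ and a fixed finite partition of $[1,2]^S$ into boxes with the following property. For each box, each $m$ and each $k\neq0$, there is $l$ such that $|\partial_{\xi_l}k\cdot\omega^{(r)}|\geq c_1\delta|k|$ throughout the box. By \eqref{HF}, there is a constant $K_0$ such that for $|k|>K_0$,
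\begin{equation}\label{mono}
f\text{ is monotone in $\xi_l$ on the box, with slope at least $c_1\delta/2$ in modulus.}
\end{equation}

Let $0<|k|\leq K_0$. By compactness, choose a finite set $T\subset\J\setminus S$ such that every $\partial_{\xi_l}W$ has norm at most $c_1/8$ on vectors supported off $T$. Consider the finitely many functions $g=k\cdot\mu\pm\mu_{i_0}$ with $i_0\in T$. The functions $\sqrt{m+\lambda}$ with distinct $\lambda$ are linearly independent, and $g$ contains at least two of them. So neither $g$ nor $(g^2)'-1$ vanishes identically. Remove another set of masses of measure less than $\eta_0$, leaving finitely many intervals on which $|g|\geq c_2$ and $|(g^2)'-1|\geq c_2$. This defines $\mathcal M'$. Fix $\eta>0$ small in terms of $c_2$ and $K_0$. Call an index $j$ \emph{near} if $|\lambda_j-\lambda_{i_0}|<\eta$ for some $i_0\in T$.

If $j$ is not near, its eigenvectors have norm $O(\delta/\eta)$ on $T$, and so $|\partial_{\xi_l}e_j|\leq c_1\delta/4$. Thus \eqref{mono} holds when no near index occurs in $f$.

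Otherwise, say $\varsigma\neq0$ and $i$ is near $i_0$. Put $g=k\cdot\mu+\varsigma\mu_{i_0}$. If $\varsigma'=0$, then $|f|\geq c_2/2$. If $\varsigma'\neq0$, then wherever $|f_0|\leq\eta$ we have $\varsigma'\mu_j=-g+O(\eta)$, and hence
\[
f_0'=g'-\frac1{2g}+O(\eta)=\frac{(g^2)'-1}{2g}+O(\eta).
\]
On each of our intervals this has a fixed sign and is bounded away from zero. So $\{|f_0|\leq\eta\}$ is a subinterval, on which $|\partial_mf|\geq c$ by \eqref{HF}. Off that subinterval, $|f|\geq\eta/2$.

In every case, $|f|<\gamma$ on a subset of $\mathcal M'\times[1,2]^S$ of measure at most $C\gamma/\delta$. There are at most $N^C$ functions $f$, and $CN^C\gamma/\delta\leq\exp(-N^{9/10})$ for $N>L^2$. Summing over $r$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{gthm}, \ref{mthm} and \ref{rthm}]
Take $\mathcal M'$ from Proposition~\ref{mI} or Proposition~\ref{mII}; in the second case let $\eta_0\to0$ slowly as $\delta\to0$. Put $\mathcal A=\{\xi:(m,\xi)\in\mathcal O\}$. Let $\mathcal M_\delta$ consist of the $m\in\mathcal M'$ for which $\meas(\mathcal A)\geq1-\exp(-L^{6/5}/2)$. By \eqref{goal} and Chebyshev's inequality, $\meas(\mathcal M'\setminus\mathcal M_\delta)\leq C\exp(-L^{6/5}/2)$. Since $L=|\log\delta|/p$, these are the stated measure bounds, and Proposition~\ref{sol} provides the solutions. This proves Theorem~\ref{gthm}. Theorems \ref{mthm} and \ref{rthm} follow from it by Propositions \ref{qpA} and \ref{ranA}.
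\end{proof}

\begin{thebibliography}{BMNS12}

\bibitem[Aiz94]{Aiz94} M. Aizenman, Localization at weak disorder: some elementary bounds, Rev. Math. Phys. 6 (1994).

\bibitem[AJ10]{AJ10} A. Avila and S. Jitomirskaya, Almost localization and almost reducibility, J. Eur. Math. Soc. 12 (2010).

\bibitem[AP26]{AP26} Almost-periodic solutions for quasi-integrable Hamiltonian systems on an infinite lattice, preprint, arXiv:2612.20670.

\bibitem[BMNS12]{BMNS12} S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Automorphic equivalence within gapped phases of quantum lattice systems, Comm. Math. Phys. 309 (2012).

\bibitem[BP26]{BP26} J. Bernier and M. Procesi, Lagrangian invariant tori for completely resonant nonlinear Schr\"odinger equations, arXiv:2610.26044.

\bibitem[Bou05]{Bou05} J. Bourgain, On invariant tori of full dimension for 1D periodic NLS, J. Funct. Anal. 229 (2005).

\bibitem[BW08]{BW08} J. Bourgain and W.-M. Wang, Quasi-periodic solutions of nonlinear random Schr\"odinger equations, J. Eur. Math. Soc. 10 (2008).

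\bibitem[CSZ23]{CSZ} H. Cao, Y. Shi and Z. Zhang, On the spectrum of quasi-periodic Schr\"odinger operators on $\Z^d$ with $C^2$-cosine type potentials, arXiv:2310.07407.

\bibitem[CGK09]{CGK09} J.-M. Combes, F. Germinet and A. Klein, Generalized eigenvalue-counting estimates for the Anderson model, J. Stat. Phys. 135 (2009).

\bibitem[CDZZ26]{CDZZ26} H. Cong, W. Ding, Z. Zhang and J. Zhao, The existence of full dimensional KAM tori for infinite dimensional Hamiltonian systems with long range interactions, arXiv:2607.10259.

\bibitem[DJLS96]{DJLS96} R. del Rio, S. Jitomirskaya, Y. Last and B. Simon, Operators with singular continuous spectrum, IV, J. Anal. Math. 69 (1996).

\bibitem[DS75]{DS75} E. I. Dinaburg and Ya. G. Sinai, The one-dimensional Schr\"odinger equation with a quasiperiodic potential, Funct. Anal. Appl. 9 (1975).

\bibitem[EFK15]{EFK15} L. H. Eliasson, B. Fayad and R. Krikorian, Around the stability of KAM tori, Duke Math. J. 164 (2015).

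\bibitem[EK10]{EK10} L. H. Eliasson and S. B. Kuksin, KAM for the nonlinear Schr\"odinger equation, Ann. of Math. 172 (2010).

\bibitem[FSW86]{FSW86} J. Fr\"ohlich, T. Spencer and C. E. Wayne, Localization in disordered, nonlinear dynamical systems, J. Stat. Phys. 42 (1986).

\bibitem[GYZ23]{GYZ23} L. Ge, J. You and Q. Zhou, Exponential dynamical localization: criterion and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023); arXiv:1901.04258.

\bibitem[GYZ14]{GYZ14} J. Geng, J. You and Z. Zhao, Localization in one-dimensional quasi-periodic nonlinear systems, Geom. Funct. Anal. 24 (2014).

\bibitem[Jit99]{Jit99} S. Jitomirskaya, Metal-insulator transition for the almost Mathieu operator, Ann. of Math. 150 (1999).

\bibitem[JK13]{JK13} S. Jitomirskaya and H. Kr\"uger, Exponential dynamical localization for the almost Mathieu operator, Comm. Math. Phys. 322 (2013).

\bibitem[JKA10]{JKA10} M. Johansson, G. Kopidakis and S. Aubry, KAM tori in 1D random discrete nonlinear Schr\"odinger model?, Europhys. Lett. 91 (2010); arXiv:1007.1912.

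\bibitem[KM06]{KM06} A. Klein and S. Molchanov, Simplicity of eigenvalues in the Anderson model, J. Stat. Phys. 122 (2006).

\bibitem[KS80]{KS80} H. Kunz and B. Souillard, Sur le spectre des op\'erateurs aux diff\'erences finies al\'eatoires, Comm. Math. Phys. 78 (1980).

\bibitem[LM01]{LM01} M. Levi and J. Moser, A Lagrangian proof of the invariant curve theorem for twist mappings, Proc. Sympos. Pure Math. 69 (2001).

\bibitem[LSZ25]{LSZ25} S. Liu, Y. Shi and Z. Zhang, Anderson localized states for the nonlinear Maryland model on $\Z^d$, arXiv:2502.16397.

\bibitem[LW24]{LW24} W. Liu and W.-M. Wang, Nonlinear Anderson localized states at arbitrary disorder, Comm. Math. Phys. 405 (2024); arXiv:2201.00173.

\bibitem[P\"os90]{Pos90} J. P\"oschel, Small divisors with spatial structure in infinite dimensional Hamiltonian systems, Comm. Math. Phys. 127 (1990).

\bibitem[R\"us01]{Rus01} H. R\"ussmann, Invariant tori in non-degenerate nearly integrable Hamiltonian systems, Regul. Chaotic Dyn. 6 (2001).

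\bibitem[SW23]{SW23} Y. Shi and W.-M. Wang, Anderson localized states for the quasi-periodic nonlinear wave equation on $\Z^d$, arXiv:2306.00513.

\bibitem[SW24]{SW24} Y. Shi and W.-M. Wang, Anderson localized states for the quasi-periodic nonlinear Schr\"odinger equation on $\Z^d$, arXiv:2405.17513.

\bibitem[Sim94]{Sim94} B. Simon, Cyclic vectors in the Anderson model, Rev. Math. Phys. 6 (1994).

\bibitem[Yua02]{Yua02} X. Yuan, Construction of quasi-periodic breathers via KAM technique, Comm. Math. Phys. 226 (2002).

\end{thebibliography}

\end{document}
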